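\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\uhp}{\mathbb{H}}
\newcommand{\N}{\textup{N}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\frakl}{\mathfrak{l}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakr}{\mathfrak{r}}
\newcommand{\frakP}{\mathfrak{P}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\bs}{\backslash}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\DeclareMathOperator{\SL}{SL}
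\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[CM values of Borcherds products and units]{CM values of Borcherds products\\ and the units of Hilbert class fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
CM values of Borcherds products are governed by harmonic weak Maa\ss{} forms of weight one whose coefficients are logarithms of algebraic numbers. We determine which numbers occur. For a prime discriminant we show that, up to an exponent which is a power of two, they exhaust the $S$-units of the field generated by a singular modulus, where $S$ is the set of supersingular primes. In particular, all units occur, and not only the elliptic ones. We prove the corresponding result for the scalar-valued theta functions of every odd fundamental discriminant. As an application, we obtain a presentation of a class group by Borcherds relations.
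\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gross and Zagier \cite{GZ} factored the norm of a difference of two singular moduli, and Schofer \cite{Sch} did the same for the norms of CM values of Borcherds products. Ehlen \cite{E1} passed from the norm to the individual value. He expressed it through the coefficients of a harmonic weak Maa\ss{} form of weight one whose shadow is a binary theta function, and he related these coefficients to logarithms of algebraic numbers. For prime discriminants this was found independently by Duke and Li \cite{DL}.

Later work gave more information about these numbers. They lie in the Hilbert class field once an unspecified denominator is cleared, and their prime factorization is known by the work of Viazovska \cite{Vi} and Ehlen \cite{E2}. Bruinier, Ehlen and Yang \cite{BEY} extended the algebraicity to all binary lattices. These results place the numbers inside a group of $S$-units tensored with $\Q$. In this paper we determine the group that they generate.

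Let $D<-3$ be an odd fundamental discriminant and $\chi=\left(\frac D\cdot\right)$. Let $k=\Q(\sqrt D)\subset\C$, with ring of integers $\calO$, Hilbert class field $H$ and class group $G=\Gal(H/k)$. We write $\iota$ for complex conjugation, and $F\subset\R$ for the subfield of $H$ fixed by $\iota$ and by the $2$-torsion subgroup $G[2]$. If $\abs D$ is prime, then $F=\Q(j(\calO))$. Let $S$ be the set of primes that do not split in $k$, and put
\[
R=\begin{cases}\Z[1/2],&\text{if }3\nmid D,\\ \Z[1/6],&\text{if }3\mid D,\end{cases}
\qquad\qquad
\calU=R\cdot\log\abs{\calO_{F,S}^\times}\subset\R .
\]
Thus $\calU\cong\calO_{F,S}^\times\otimes R$.

\subsection{A theorem on CM values}

Let $P$ be a positive definite even binary lattice with vector-valued theta function $\Theta_P$. We denote by $M_P$ the module of weakly holomorphic forms $f\in M^!_{1,P}$ with coefficients in $R$ and with $c_f(0,0)=0$. The theta lift of $f$ is
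\[
\Phi_P(f)=\int^{\reg}_{\SL_2(\Z)\bs\uhp}\langle f(\tau),\overline{\Theta_P(\tau)}\rangle\,v\,d\mu(\tau).
\]
We call $f$ \emph{symmetric} if it is invariant under the orthogonal group of $P'/P$.

The numbers $\Phi_P(f)$ are the logarithmic CM values of Borcherds products. Indeed, if $P$ lies in a lattice $L$ of type $(2,n)$ with orthogonal complement $K$, then the regularized value of the Borcherds lift of $g\in M^!_{1-n/2,L}$ at the CM point $z_P$ is
\begin{equation}\label{eq:seesaw}
\Phi_L(z_P,g)=\Phi_P\bigl(\langle g_{P\oplus K},\Theta_{K^-}\rangle\bigr),
\end{equation}
see \cite[Section 7]{E1}. Conversely, every $\Phi_P(f)$ is such a value on a fixed modular curve, up to a power of $2$ (see Section \ref{sec:value}).

\begin{theorem}\label{thm:values}
For $P=(\calO,\N)$ we have
\[
\{\Phi_P(f)\ \mid\ f\in M_P\text{ symmetric}\}=\calU .
\]
In particular, let $\abs D$ be prime and let $\varepsilon$ be any unit, or any $S$-unit, of $\Q(j(\calO))$. Then there are an $e\ge0$ and an $f\in M_P$ with integral coefficients such that $\Phi_P(f)=2^e\log\abs\varepsilon$.
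\end{theorem}

If $f$ is a combination of theta functions, then $\Phi_P(f)$ comes from elliptic units \cite{DL,E1}. By Kronecker's limit formula, the index of the elliptic units involves the class number of $F$. Theorem \ref{thm:values} shows that this index disappears when all weakly holomorphic forms are admitted.

There is a similar consequence for ideals. For symmetric $f$, let $b_f(n)$ be the coefficient of $q^{-n/\abs D}$ in any component in which this exponent can occur, and $b_f(n)=0$ if there is no such component. The divisor of $\Phi_P(f)$ is, up to a unit of $R$, equal to $\sum_{n>0}b_f(n)Z(n)$, with explicit divisors $Z(n)$ that we recall in \eqref{eq:Z}. These divisors give all relations in the class group.

\begin{corollary}\label{cor:class}
Let $\Div$ be the free $R$-module on the primes of $F$ above $S$. Then
\[
\Cl(F)\otimes R\ \cong\ \Div\Big/\Bigl\{\sum_{n>0}b_f(n)Z(n)\ \Big|\ f\in M_{\calO}\text{ symmetric}\Bigr\}.
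\]
\end{corollary}

\subsection{The coefficients of the holomorphic part}

For a positive definite form $Q$ of discriminant $D$, let $\theta_Q=\sum_{x,y\in\Z}q^{Q(x,y)}$. By a \emph{preimage} of $\theta_Q$ we mean a harmonic weak Maa\ss{} form $\theta_Q'\in\calH_1(\Gamma_0(\abs D),\chi)$ with $\xi(\theta_Q')=\theta_Q$, where $\xi=2iv\,\overline{\partial/\partial\bar\tau}$. We write $\sum_nc_Q^+(n)q^n$ for its holomorphic part.

Our main result sharpens the description of the coefficients in \cite[Theorem 1.2]{E1}. It identifies the smallest $R$-module in which they can be chosen.

\begin{theorem}\label{thm:coeffs}
Let $D<-3$ be an odd fundamental discriminant.
\begin{enumerate}
\item[(i)] Every $\theta_Q$ has a preimage with $c_Q^+(n)\in\calU$ for all $n\ne0$.
\item[(ii)] Suppose that the order of $Q$ in the class group is not divisible by $4$. Then for \emph{every} preimage of $\theta_Q$, the $R$-span of the coefficients $c_Q^+(n)$ with $n\neq0$ contains $\calU$.
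\end{enumerate}
\end{theorem}

The hypothesis of (ii) holds for the principal form, and for all $Q$ if $\abs D$ is prime. Hence, for every $D$, the nonconstant coefficients of the forms in (i) together span exactly $\calU$.

\begin{remark}
After tensoring with $\Q$, these statements can be deduced from \cite{DL,E2} and the limit formula. The point is that they hold over $R$, including at the primes dividing $D$ or the class numbers of $k$ and $F$. We prove nothing at the prime $2$, nor at $3$ if $3\mid D$. For composite $D$ we do not treat the part of $H$ on which $G[2]$ acts nontrivially, which the scalar-valued theta functions do not detect.
\end{remark}

\subsection{The main ideas}

Part (i) follows from an embedding trick, as in \cite{Bo1,Vi,E1}, together with Kummer theory and Serre duality. The main work is in (ii). If it failed, there would be a nonzero homomorphism $\omega\colon\calU\to\F_p$ that turns the generating series of the numbers in (i) into a modular form modulo $p$.

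We choose an auxiliary prime $r$ such that $\omega$ agrees on units with a $p$-th power residue symbol $\nu$ at a prime above $r$. The key observation is that $\nu$ also turns the generating series into a modular form, once the indices divisible by $r$ are removed. The reason is that this part of the series is, up to a modular form, a norm from the ring class field of conductor $r$.

The difference $\omega-\nu$ depends only on divisors, and it therefore yields a generalized Hecke eigenform of weight one modulo $p$. From its Galois pseudorepresentation we extract a ray class character of $H$. Artin reciprocity then shows that $\omega$ depends only on residue classes modulo $r$. Two different choices of $r$ force $\omega=0$.

Auxiliary primes are used in this way by Thaine \cite{Th} and Kolyvagin. The passage from generalized eigenforms of weight one to class field theory follows ideas of Darmon, Lauder and Rotger \cite{DLR} and of Calegari and Geraghty \cite{CG}, but we use no modularity lifting theorem. Residue symbols of elliptic units are related to weight one forms in \cite{DHRV}.

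\section{Preliminaries}

We use the notation of \cite{E1} for the Weil representation $\rho_P$ and for vector-valued forms. For a number field $E\subset\C$ stable under $\iota$, we put
\[
\calL(E)=R\cdot\log\abs{E^\times}\cong(E\cap\R)^\times\otimes R .
\]
For real $x\in H^\times$ we set $\dv\log\abs x=\dv x$, and we extend this linearly. Since $[H:F]$ is a power of $2$, we may identify $\Div$ with the module of $\Gal(H/F)$-invariant divisors of $H$ above $S$ with coefficients in $R$.

We need the lattices
\begin{equation}\label{eq:lattices}
(\fraka,\N(x)/\N(\fraka))\qquad\text{and}\qquad(\calO,r\N),
\end{equation}
where $\fraka\subset\calO$ is an ideal and $r\ge5$ is a prime that splits in $k$. Their levels $\abs D$ and $\abs Dr$ are square-free. We put $H_P=H$ in the first case. In the second case we let $H_P$ be the ring class field $H_r$ of conductor $r$. The maximal abelian subfield of $H_P$ is multiquadratic of conductor dividing $Dr$. Hence the number of roots of unity in $H_P$ is a unit of $R$. From now on, $P$ is one of the lattices \eqref{eq:lattices}.

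\subsection{Theta functions and regularized theta lifts}

A finite idele $h$ of $k$ acts on the adelic points of $P\otimes\Q$ by $h/\bar h$. This gives theta functions $\Theta_P(\tau,h)$ and lifts $\Phi_P(h,f)$, which depend only on the Artin symbol $\sigma(h)\in\Gal(H_P/k)$.

\begin{theorem}[{\cite{E2}, \cite[Appendix]{BEY}}]\label{thm:alg}
For $f\in M_P$ there are $\alpha\in H_P^\times$ and an integer $m>0$ such that $m\,\Phi_P(h,f)=\log\abs{\alpha^{\sigma(h)}}$ for all $h$.
\end{theorem}

We will only sum this identity over subgroups, so the normalization of the Artin map plays no role.

By a \emph{dual series} we mean a formal series
\[
A=\sum_{\mu\in P'/P}\ \sum_{\substack{m\in-Q(\mu)+\Z\\ m\gg-\infty}}a(m,\mu)q^m\phi_\mu,\qquad a(m,-\mu)=a(m,\mu).
\]
We pair it with $f\in M^!_{1,P}$ by $\{f,A\}=\sum c_f(-m,\mu)a(m,\mu)$.

\begin{lemma}\label{lem:duality}
Let $\Theta\in M_{1,P}$, and let $A$ be a dual series with $\{f,A\}=(f,\Theta)^{\reg}$ for all $f\in M_P$. After a change of $a(0,0)$, the series $A$ is the holomorphic part of a form in $\calH_{1,P^-}$ with image $\Theta$ under $\xi$. If $\Theta=0$, this form is weakly holomorphic.
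\end{lemma}

\begin{proof}
By \cite{McG}, the space $M^!_{1,P}$ is spanned by $M_P$ and $\Theta_P$. We can therefore choose $a(0,0)$ so that the identity holds on all of $M^!_{1,P}$. The claim is then the consequence of Serre duality \cite{Bo2} and of \cite{BF} that is stated in \cite[Section 2.3]{LS}.
\end{proof}

If $P$ is the ideal lattice corresponding to $Q$, we put $\Sigma(A)=\sum_\mu A_\mu(\abs D\tau)$. This map commutes with $\xi$ and produces forms on $\Gamma_0(\abs D)$ with character $\chi$. It sends $\Theta_P$ to $\theta_Q$. The orthogonal group of $P'/P$ consists of the sign changes at the primes dividing $D$. It is a $2$-group and acts transitively on the elements of a given norm. We write $f^{\sym}$ for the average of $f$ over this group.

\subsection{The prime factorization of CM values}

Let $\frakP$ be a prime of $H$ above $\ell\in S$. Let $s_\frakP\in\Gal(H/\Q)$ be its Frobenius element if $\ell$ is inert in $k$, and the generator of its inertia group if $\ell\mid D$. Put
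\[
C_\frakP=\iota s_\frakP\in G .
\]
Then $C_{\sigma\frakP}=\sigma^{-2}C_\frakP$ for $\sigma\in G$, and $C_{\iota\frakP}=C_\frakP^{-1}$. So the $\Gal(H/F)$-orbit of $\frakP$ is determined by $\ell$ and the pair $C_\frakP^{\pm1}$.

Let $\Lambda\subset R[G]$ be the subring fixed by inversion, and let $X=\bigoplus_{\ell\in S}\Lambda x_\ell$ be the free $\Lambda$-module on symbols $x_\ell$. We have an $R$-linear surjection
\[
\pi\colon X\to\Div,\qquad\Bigl(\sum_{C\in G}m_CC\Bigr)x_\ell\mapsto\sum_{\frakP\mid\ell}m_{C_\frakP}\frakP .
\]
If $f_\frakP\in\{1,2\}$ is the residue degree of $\frakP$ over $k$, then
\begin{equation}\label{eq:norm}
\N_{H/F}\frakP:=\sum_{\sigma\in\Gal(H/F)}\sigma\frakP=f_\frakP\,\pi\bigl((C_\frakP+C_\frakP^{-1})x_\ell\bigr).
\end{equation}
Let $\vartheta(n)\in\Lambda$ be the sum of the classes of all integral ideals of norm $n$. For $n\ge1$ we define $Z(n)=\pi(z(n))$, where
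\begin{equation}\label{eq:Z}
z(n)=\sum_{\ell\text{ inert}}\frac{\ord_\ell(n)+1}{2}\,\vartheta(n/\ell)\,x_\ell+\sum_{\ell\mid D}\ord_\ell(n)\,\vartheta(n)\,x_\ell .
\end{equation}
Taking for $n$ the product of $\ell$ and a split prime, we see that the $Z(n)$ span $\Div$.

\begin{theorem}[Ehlen \cite{E2}]\label{thm:fact}
Let $P$ be an ideal lattice and $f\in M_P$. Then $\Phi_P(f)$ is a rational multiple of $\log\abs\alpha$ for an $S$-unit $\alpha$ of $H$. If $P=\calO$ and $f$ is symmetric, then
\[
\dv\Phi_P(f)=\kappa\sum_{n>0}b_f(n)Z(n),
\]
where $\pm\kappa$ is a fixed power of $2$. Moreover, $Z(n)=0$ unless $-n/\abs D\equiv Q(\mu)\bmod\Z$ for some $\mu\in\calO'/\calO$.
\end{theorem}

For prime discriminants this is the factorization predicted in \cite{DL}; see also \cite{Vi}. In general, \cite{E2} expresses the divisor through the special cycles $\mathcal Z(m,\calO,\mu)$ of \cite{KRY,BY}, and we indicate the translation.

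Let $E$ be a model of $\C/\calO$ and $\bar E$ its reduction at $\frakP$. The multiplicity of $\sum_\mu\mathcal Z(n/\abs D,\calO,\mu)$ at $\frakP$ is the number of pairs $\pm y$ of $\calO$-antilinear endomorphisms of $\bar E$ of degree $n$, multiplied by $(\ord_\ell(n)+1)/2$ for inert $\ell$ and by $\ord_\ell(n)$ for ramified $\ell$. The conjugate $E^{s_\frakP}$ reduces to the Frobenius twist of $\bar E$ in the first case and to $\bar E$ in the second. Composing with the Frobenius isogeny, respectively the identity, embeds $\Hom(E^{s_\frakP},E)$ into the antilinear endomorphisms. The image is a maximal lattice for the degree form, so it is everything. Finally, $\Hom(E^{s_\frakP},E)$ is an ideal lattice of class $C_\frakP^{\pm1}$. Hence $\sum_\mu\mathcal Z(n/\abs D,\calO,\mu)=Z(n)$.

\section{Harmonic weak Maa\ss{} forms}

From now on, $p$ denotes a prime that is not invertible in $R$. Thus $p$ is odd, and $p\ge5$ if $p$ divides the level of $P$.

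\subsection{Congruences}

We call a series in $\F_p((q))$ \emph{modular of level $N$} if it is the reduction of a form in $M_1^!(\Gamma_0(N),\chi)$ with integral coefficients.

\begin{lemma}\label{lem:basis}
Let $g\in M^!_1(\Gamma_0(N),\chi)$ have coefficients in an $R$-module $\calN\subset\C$. Then they span a finitely generated module, and for every homomorphism $\omega\colon\calN\to\F_p$ the series $\omega(g)$ is modular of level $N$.
\end{lemma}

\begin{proof}
The forms with a given bound on the poles make up a finite-dimensional space, which is spanned by the lattice of forms with integral coefficients. Let $g_i$ be a basis of this lattice. Since the lattice is saturated in $\Z((q))$, the coefficient functionals generate its dual. Hence $g=\sum\beta_ig_i$ with $\beta_i\in\calN$.
\end{proof}

We recall a device of Serre \cite[\S3]{Se}. Let $p\geq 5$ and $p\nmid N$, and fix a prime $\frakp\mid p$ of $\overline\Q$. The form $E_p=\eta(\tau)^p/\eta(p\tau)$ has weight $(p-1)/2$ and character $\left(\frac\cdot p\right)$ on $\Gamma_0(p)$. It is congruent to $1$ modulo $p$, and its expansion at the cusp $0$ is divisible by $\sqrt p$. Let $g$ be a weakly holomorphic form on $\Gamma_0(Np)$ that is $\frakp$-integral at $\infty$ and whose character has $p$-part $\left(\frac\cdot p\right)^i$. Then
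\begin{equation}\label{eq:serre}
\operatorname{Tr}^{Np}_N(gE_p^{\,j})\equiv g\pmod\frakp
\end{equation}
for all large $j\equiv i\bmod 2$. How large $j$ must be depends only on a bound for the denominators of $g$ at the other cusps.

\begin{lemma}\label{lem:sturm}
There is a $B>0$, depending only on $P$, with the following property. If all coefficients of $f\in M_P$ of index at most $B$ are divisible by $p$, then $f\in pM_P$.
\end{lemma}

\begin{proof}
Let $n$ be the level of $P$. Put $\Gamma=\SL_2(\Z)$ if $p\nmid n$, and $\Gamma=\Gamma_0(p)$ if $p\mid n$. The matrices $\rho_P(\gamma)$ with $\gamma\in\Gamma$ are $\frakp$-integral. Indeed, this is clear for the prime-to-$p$ part of $P'/P$, and $\Gamma_0(p)$ acts on the $p$-part by monomial matrices of roots of unity.

Suppose that a component $f_\mu$ is nonzero modulo $p$. The forms $f_\mu|\gamma$ with $\gamma\in\Gamma(n)\bs\Gamma$ are $\frakp$-integral, and their reductions vanish to order greater than $B$. Let $s\ge1$ of these reductions be nonzero, and let $g$ be the $s$-th elementary symmetric function of all the $f_\mu|\gamma$. Then $g$ is a weakly holomorphic form of weight $s$ for $\Gamma$. Its reduction is the product of the $s$ nonzero reductions, so it is nonzero and vanishes to order greater than $B$.

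If $p\mid n$, the denominators of $g$ at the cusp $0$ are bounded in terms of $P$, because $\rho_P$ has finite image. By \eqref{eq:serre}, we may therefore assume in all cases that $g$ has level one and weight $w$ bounded in terms of $P$. A nonzero form modulo $\frakp$ of level one vanishes to order at most $w/12$. This is a contradiction for large $B$.
\end{proof}

\subsection{Preimages with prescribed coefficients}

\begin{proposition}\label{prop:rep}
For every $R$-linear map $\Psi\colon M_P\to\R$ there is a dual series $A$ with coefficients in $\Psi(M_P)$ such that $\Psi(f)=\{f,A\}$ for all $f\in M_P$.
\end{proposition}

\begin{proof}
Let $V$ be the free $R$-module of Fourier polynomials of the shape occurring in $M_P$, with exponents at most $B$. They are invariant under $\mu\mapsto-\mu$ and have no term of index $(0,0)$. By Lemma \ref{lem:sturm}, truncation embeds $M_P$ into $V$ with torsion-free cokernel.

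By Lemma \ref{lem:duality}, the rational functionals on $V/M_P$ are given by forms in $M^!_{1,P^-}$ with rational coefficients and poles of order at most $B$. These make up a finite-dimensional space with a basis of forms with integral coefficients \cite{McG}. Pairing with this basis embeds $V/M_P$ into a free $R$-module of finite rank. So $V/M_P$ is free, and there is a retraction $V\to M_P$. Its composition with $\Psi$ is a functional on $V$, and hence is given by a dual series as required.
\end{proof}

\section{The value of $\Phi$ at a single CM point}\label{sec:value}

We first remove the denominator from Theorem \ref{thm:alg}. Let $k^{\ab}$ be the maximal abelian extension of $k$.

\begin{lemma}\label{lem:kab}
If $f\in M_P$ has integral coefficients, then $2^e\Phi_P(f)=\log\abs\beta$ for some $e\ge0$ and $\beta\in k^{\ab}$.
\end{lemma}

\begin{proof}
Let $a>0$ be an integer represented by $P$, and let $\vartheta_1$ be the odd Jacobi theta function. Then $(\vartheta_1(\tau,2z)/\vartheta_1(\tau,z))^{6a}$ is a weak Jacobi form of weight $0$ and index $9a$ with integral coefficients, and its value at $z=0$ is $2^{6a}$. Put $K=(\Z,-9ax^2)$. The theta decomposition gives a form $\varphi\in M^!_{-1/2,K}$ with integral coefficients and $\langle\varphi,\Theta_{K^-}\rangle=2^{6a}$.

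The lattice $L=P\oplus K$ is isotropic of type $(2,1)$, so it belongs to a modular curve. We use rational coordinates on $\uhp$, so that $z_P\in k$. For $g=2f\otimes\varphi$, equation \eqref{eq:seesaw} gives
\[
\Phi_L(z_P,g)=2^{6a+1}\Phi_P(f).
\]
Let $w=c_g(0,0)$, an even integer. By \cite[Theorem 13.3]{Bo1}, there is a meromorphic form $\Psi$ of weight $w$ on $\uhp$ such that, away from the special divisors,
\begin{equation}\label{eq:bor}
\Phi_L(z,g)=-4\log\abs{\Psi(z)}-w\bigl(2\log\Im z+\Gamma'(1)+\log\pi\bigr)+\log a_1
\end{equation}
with $a_1\in\Q_{>0}$. By the product expansion, we may take $\Psi$ to be a cyclotomic constant times a series whose coefficients are integers of a cyclotomic field. Its multiplier system has finite order \cite[Correction]{Bo2}.

We can remove the poles of $\Psi$ by multiplying it by an integral polynomial in $j$ and a power of $\Delta$. A holomorphic form for a finite index subgroup of $\SL_2(\Z)$ with algebraic integer coefficients is a form for a congruence subgroup \cite{CDT}. Hence $\Psi$ is modular for a congruence subgroup.

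The point $z_P$ may lie on the special divisors. A vector $0\ne\lambda\in K'$ contributes
\[
c_g(Q(\lambda),\lambda)\int_1^\infty e^{-4\pi vQ(\lambda_z)}\frac{dv}v
\]
to $\Phi_L(z,g)$ for $z\ne z_P$, and it contributes zero to the regularized value at $z_P$. All other contributions are continuous at $z_P$. Therefore
\[
\Phi_L(z_P,g)=\lim_{z\to z_P}\Bigl(\Phi_L(z,g)+\sum_{0\ne\lambda\in K'}c_g(Q(\lambda),\lambda)\bigl(\log(4\pi Q(\lambda_z))-\Gamma'(1)\bigr)\Bigr).
\]
The coefficients in this finite sum add up to $-w$, because $c_f(0,0)=0$. Moreover, $Q(\lambda_z)\sim\abs{Q(\lambda)}\abs{z-z_P}^2/(\Im z_P)^2$. Inserting \eqref{eq:bor}, we obtain
\[
\Phi_L(z_P,g)=-4\log\abs{\beta_1}+\log a_2,\qquad
\beta_1=\lim_{z\to z_P}\Psi(z)\bigl(2\pi i(z-z_P)\bigr)^{w/2},
\]
with $a_2\in\Q_{>0}$.

Let $x(z)$ be Legendre's modular function minus its value at $z_P$. It has a simple zero at $z_P$, so $\beta_1$ is the value at $z_P$ of $\Psi\cdot(2\pi i\,x/x')^{w/2}$. This is a modular function for a congruence subgroup with coefficients in a finite abelian extension of $k$. By the theory of complex multiplication \cite[Chapter 6]{Sh}, we have $\beta_1\in k^{\ab}$.
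\end{proof}

\begin{proposition}\label{prop:int}
We have $\Phi_P(M_P)\subset\calL(H_P)$. If $P$ is an ideal lattice and $f\in M_P$ is symmetric, then $\Phi_P(f)\in\calU$.
\end{proposition}

\begin{proof}
Since denominators are bounded, we may assume that $f$ has integral coefficients. Let $x=\beta\bar\beta\in k^{\ab}$, with $\beta$ as in Lemma \ref{lem:kab}. By Theorem \ref{thm:alg}, we have $x^m\in H_P$ for some $m>0$.

For $\sigma\in\Gal(k^{\ab}/H_P)$, choose $a_\sigma\in\Z$ such that $\sigma$ acts on $\mu_m$ as the $a_\sigma$-th power. The Galois group is abelian and moves $x$ by elements of $\mu_m$, so it fixes $\sigma(x)/x^{a_\sigma}$. This number has absolute value $x^{1-a_\sigma}$. Thus $m\log x$ and all $(a_\sigma-1)\log x$ lie in $\calL(H_P)$. The greatest common divisor of $m$ and the $a_\sigma-1$ is the number of $m$-th roots of unity in $H_P$, which is a unit of $R$. This proves the first claim.

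The group $G[2]$ is generated by the ideles equal to $\sqrt D$ at one ramified prime and to $1$ elsewhere. They preserve $P$ and act on $P'/P$ by sign changes. For symmetric $f$ we therefore have $\Phi_P(h,f)=\Phi_P(f)$ whenever $\sigma(h)\in G[2]$. Summing over $G[2]$ in Theorem \ref{thm:alg} gives $\Phi_P(f)\in\Q\cdot\calL(F)$. As $[H:F]$ is a power of $2$, we have $\calL(H)\cap\Q\cdot\calL(F)=\calL(F)$. Theorem \ref{thm:fact} now shows that $\Phi_P(f)\in\calU$.
\end{proof}

For a Fourier series $g$ of period one and a prime $r$, we put
\[
g^{[r]}(\tau)=g(\tau)-\frac1r\sum_{b\bmod r}g(\tau+b/r).
\]
This removes the terms whose index is divisible by $r$. The operation commutes with $\xi$, and it takes forms on $\Gamma_0(\abs D)$ to forms on $\Gamma_0(\abs Dr^2)$. Let $\theta=\sum_{x\in\calO}q^{\N(x)}$.

\begin{proposition}\label{prop:norm}
Let $r\ge5$ be a prime that splits in $k$. There is a form in $\calH_1(\Gamma_0(\abs Dr^2),\chi)$ with image $\theta^{[r]}$ under $\xi$, whose holomorphic part $A_r$ has all its coefficients in $R\cdot\log\abs{\N_{H_r/H}H_r^\times}$.
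\end{proposition}

\begin{proof}
Let $P=(\calO,r\N)$, and let $\Theta$ be the sum of the $\Theta_P(\tau,h)$ over $\sigma(h)\in\Gal(H_r/H)$. The rule $\log\abs x\mapsto\log\abs{\N_{H_r/H}x}$ is a well-defined linear map on $\Q\cdot\calL(H_r)$, since the norm commutes with $\iota$. By Theorem \ref{thm:alg}, it takes $\Phi_P(f)$ to $(f,\Theta)^{\reg}$. By Proposition \ref{prop:int}, the latter number lies in $R\cdot\log\abs{\N_{H_r/H}H_r^\times}$ for all $f\in M_P$. Proposition \ref{prop:rep} and Lemma \ref{lem:duality} give a preimage $\Theta'$ of $\Theta$ whose holomorphic part has its coefficients in this module, except for the one of index $(0,0)$.

Multiplication by $r\sqrt D$ identifies $P'/P$ with $\calO/(\sqrt D)\times\calO/(r)$. The group $\Gal(H_r/H)=(\calO/r)^\times/\F_r^\times$ acts on the second factor, and $h\mapsto h/\bar h$ identifies it with the group of elements of norm one. Choose $x_0\in(\calO/r)^\times$ whose norm is not a square, and put $W=\F_r^\times\cup\F_r^\times x_0$. Every orbit in $(\calO/r)^\times$ meets $W$ exactly twice. Hence the operation
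\[
g\mapsto\frac12\sum_{\mu\in\calO/(\sqrt D)\times W}g_\mu(\abs Dr\tau)
\]
takes $\Theta$ to $\theta^{[r]}$. It commutes with $\xi$ and does not involve the component $\mu=0$.

Since $W$ is stable under $\F_r^\times$, the matrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $Dr\mid b$ and $r\mid c$ act on the sum of the relevant $\phi_\mu$ by $\chi(d)$. After rescaling $\tau$, they become $\Gamma_0(\abs Dr^2)$. So the image of $\Theta'$ has the required properties.
\end{proof}

\section{Generalized eigenforms and class fields}

We write $G_E$ for the absolute Galois group of a number field $E$, and we use arithmetic Frobenius elements.

\begin{proposition}\label{prop:galois}
Let $r\ge5$ be a prime different from $p$ that splits in $k$, and let $\delta\colon\Div\to\F_p$ be a homomorphism. Suppose that
\[
g=\sum_{n\geq 1,\ r\nmid n}\delta(Z(n))\,q^n
\]
is modular of level $\abs Dr^2$. Then there is a continuous homomorphism $\psi\colon G_H\to\F_p$, unramified outside $r$, such that $\psi(\Fr_\frakP)=\delta(\N_{H/F}\frakP)$ for all primes $\frakP$ of $H$ above $S$.
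\end{proposition}

The proof occupies this section.

\subsection{The Hecke algebra}

We make $\calA=\Lambda\oplus X$ into a ring by declaring $X^2=0$. For a prime $\ell$ and a prime $\frakl\mid\ell$ of $k$, put
\[
u_\ell=\begin{cases}[\frakl]+[\frakl]^{-1},&\text{if $\ell$ is split},\\ x_\ell,&\text{if $\ell$ is inert},\\ [\frakl](1+x_\ell),&\text{if }\ell\mid D.\end{cases}
\]
Comparing Euler factors with \eqref{eq:Z}, we find that
\[
\sum_{n\ge1}\bigl(\vartheta(n)+z(n)\bigr)n^{-s}=\prod_\ell\bigl(1-u_\ell\ell^{-s}+\chi(\ell)\ell^{-2s}\bigr)^{-1}.
\]
Let $\tilde\delta\colon\calA\to\F_p$ be zero on $\Lambda$ and equal to $\delta\circ\pi$ on $X$. For $a\in\calA$ put
\[
g_a=\sum_{r\nmid n}\tilde\delta\bigl(a(\vartheta(n)+z(n))\bigr)q^n .
\]
Then $g=g_1$, and $T_\ell g_a=g_{u_\ell a}$ for $\ell\ne r$. Here $T_\ell$ is the Hecke operator of weight one and character $\chi$ on $q$-series, so that $T_\ell=U_\ell$ for $\ell\mid D$.

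The $u_\ell$ with $\ell\neq r$ generate $\calA$. The Hecke algebra modulo the annihilator of $g$ is therefore
\[
\bar\calA=\calA/\{a\mid\tilde\delta(a\calA)=0\}.
\]
Since $\tilde\delta$ vanishes on $\Lambda$, the ideal in this formula is graded. Thus $\bar\calA=\bar\Lambda\oplus\bar X$, where $\bar\Lambda$ is a finite ring.

\subsection{The pseudorepresentation}

For $x\in G_k$ we write $[x]$ for its image in $G$.

\begin{lemma}\label{lem:pseudo}
There is a continuous two-dimensional pseudocharacter $t\colon G_\Q\to\bar\calA$ with determinant $\chi$ and the following properties.
\begin{enumerate}
\item[(a)] It is unramified at every $\ell\nmid Dr$, and $t(\Fr_\ell)=u_\ell$ for these primes.
\item[(b)] We have $t(x)=[x]+[x]^{-1}$ for $x\in G_k$, and $t(x)\in\bar X$ for $x\notin G_k$.
\item[(c)] Let $\ell\mid D$. Let $y$ be an element of a decomposition group at $\ell$ that induces the $j$-th power of Frobenius, and let $x$ lie in its inertia subgroup. Then
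\[
t\bigl(\gamma\,(x-\chi(x))\,(y-u_\ell^j)\bigr)=0\qquad\text{for all }\gamma\in G_\Q .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $p\nmid D$, then $g$ is a Katz form of weight one and level $\abs Dr^2$, a priori with poles at the cusps. If $p\mid D$, then by \eqref{eq:serre} it is such a form of level $\abs Dr^2/p$, character $\chi\cdot\left(\frac\cdot p\right)$ and some weight $w\ge2$ with $w\equiv(p+1)/2\bmod p-1$. In both cases the Hecke operators act on $q$-expansions by the formulas used above.

Take a prime $\ell\equiv1\bmod pDr^2$. The operator $T_\ell$ multiplies the order of a pole at any cusp by $\ell$. It acts on $g$ through the finite ring $\bar\Lambda$. So $g$ has no poles, and $\bar\calA$ is finite.

If $p\nmid D$, we multiply $g$ by the Hasse invariant. In both cases we then have a holomorphic form of weight at least $2$ and level prime to $p$. It lifts to characteristic zero, with $\Gamma_1(r^2)$-structure at $r$ and with the primitive quadratic character at each prime $\ell\mid D$, $\ell\neq p$.

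Let $\mathbb T$ be the $\Z_p$-algebra generated on this space by the diamond operators and the $T_\ell$ with $\ell\ne r$, where we omit $T_p$ if $p\nmid D$. It is reduced, because the character is primitive at the primes $\ell\neq r$ of the level. It maps to $\bar\calA$ by $T_\ell\mapsto u_\ell$. If $p\mid D$, then $u_p$ is a unit, and we replace $\mathbb T$ by its ordinary part. The Galois representations of the eigenforms give a pseudocharacter with values in $\mathbb T$, and we let $t$ be its image in $\bar\calA$. This gives (a) for $\ell\ne p$. Property (b) and the value of the determinant follow from Chebotarev's theorem.

For $\ell=p\nmid D$, property (a) is the theorem of Calegari and Specter \cite{CS}. It states that the pseudorepresentation over the Hecke algebra of Katz forms of weight one and level prime to $p$ is unramified at $p$, and that the trace of $\Fr_p$ is $T_p$.

Now let $\ell\mid D$. On a decomposition group at $\ell$, the representation of each eigenform has a stable line with unramified quotient. Frobenius acts on the quotient by $U_\ell$ if $\ell\neq p$, and by the unit root of the Hecke polynomial if $\ell=p$. For cusp forms see \cite[Theorem 3.1]{DDT}; for Eisenstein series it is immediate. Call this element $U\in\mathbb T$. It maps to $u_\ell$ in both cases. The operator $y-U^j$ maps into the stable line, and $x-\det(x)$ kills that line. Since $\mathbb T$ is reduced, (c) follows.
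\end{proof}

Let $\calB$ be the quotient of $\bar\calA[G_\Q]$ by the ideal of all $a$ with $t(\gamma a)=0$ for every $\gamma\in G_\Q$. The trace identities for $2\times2$ matrices give the following relations in $\calB$:
\begin{equation}\label{eq:CH}
\gamma+\chi(\gamma)\gamma^{-1}=t(\gamma),\qquad
ab+ba=t(a)b+t(b)a+t(ab)-t(a)t(b).
\end{equation}
In particular, $t(\iota)=0$.

The map $G_k\to\calB^\times$ is unramified outside $r$. For $\ell\nmid Dr$ this is (a). For $\ell\mid D$, apply (c) with $\chi(x)=-1$ and with $y$ in the inertia group over $k$. This gives $t(\gamma x(y-1))+t(\gamma(y-1))=0$. By (b), one of the two terms lies in $\bar\Lambda$ and the other in $\bar X$. So both vanish, and $y=1$ in $\calB$.

\begin{lemma}\label{lem:hom}
The map $\phi(y)=t(\iota y)$ is a homomorphism $G_H\to\bar X$.
\end{lemma}

\begin{proof}
For $y,z\in G_H$ put
\[
B(y,z)=t\bigl(\iota(y-1)(z-1)\bigr)=\phi(yz)-\phi(y)-\phi(z).
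\]
Let $\calI\subset\calB$ be spanned by the elements $x(y-1)$ with $x\in G_k$ and $y\in G_H$. It is an ideal of the subalgebra generated by $G_k$, and $t$ vanishes on it by (b). For $a,b\in\calI$ and $x\in G_k$, the relations \eqref{eq:CH} therefore give
\begin{equation}\label{eq:rel}
ab=-ba,\qquad ax=x^{-1}a,\qquad \iota a\iota=t(\iota a)\iota-a .
\end{equation}

By the first relation, an element of $\calI$ both commutes and anticommutes with $ab$. Hence $\calI^3=0$, and $B$ is bimultiplicative and alternating. By the second relation, $abx$ equals both $xab$ and $x^{-1}ab$. Hence $(xax^{-1})b=x^2ab=ab$. Together with the third relation, this shows that
\[
B(xyx^{-1},z)=B(y,z),\qquad B(\iota y\iota,z)=-B(y,z).
\]

Thus $B(\cdot,z)$ vanishes on $[G_k,G_H]$. Modulo this subgroup, the commutator of two elements of $G_k$ is a bimultiplicative function of their images in $G$. As $\iota$ acts on $G$ by inversion, it fixes such a commutator. Since $p$ is odd, $B(\cdot,z)$ vanishes on $[G_k,G_k]$, and it factors through $\Gal(k^{\ab}/H)$.

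Moreover, $B(\cdot,z)$ is unramified outside $r$, is killed by $p$, and changes sign under $\iota$. By class field theory it factors through the cyclic group $(\calO/r)^\times/\F_r^\times$. An alternating form on a cyclic group is zero, so $B=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:galois}]
Put $\psi=\tilde\delta\circ\phi$. This is a homomorphism, and it is unramified outside $r$. By \eqref{eq:norm}, it suffices to show that
\[
\phi(\Fr_\frakP)=f_\frakP\,(C_\frakP+C_\frakP^{-1})\,x_\ell\qquad\text{for }\frakP\mid\ell\in S .
\]

Let $\ell$ be inert, and let $s\in G_\Q$ be a Frobenius element above $\frakP$. Then $f_\frakP=1$ and $\Fr_\frakP=s^2$. By \eqref{eq:CH} and (a), we have $s^2=x_\ell s+1$ in $\calB$. Hence $\phi(\Fr_\frakP)=x_\ell\,t(\iota s)$, and (b) gives the claim.

Let $\ell\mid D$. We apply (c) with $\gamma=\iota$, with $y=\Fr_\frakP$, and with an inertia element $x$ satisfying $\chi(x)=-1$. Here $j=f_\frakP$ is the order of $[\frakl]$, so $u_\ell^j=1+f_\frakP x_\ell$. We obtain
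\[
t(\iota xy)+t(\iota y)=(1+f_\frakP x_\ell)\,t(\iota x).
\]
By (b), $t(\iota xy)=t(\iota x)=C_\frakP+C_\frakP^{-1}$, and the claim follows.
\end{proof}

\section{The coefficients of the holomorphic part}

We need to know that there are enough $S$-units.

\begin{lemma}\label{lem:cheb}
Let $m$ be a product of distinct primes that split in $k$. The primes of $F$ above $S$ generate the $p$-part of the ray class group of $F$ modulo $m$. Moreover, the map $\calO_{F,S}^\times\to(\calO_F/m)^\times\otimes\F_p$ is surjective.
\end{lemma}

\begin{proof}
Let $F'/F$ be cyclic of degree $p$. As $F$ is real, $F'k/F$ is cyclic of degree $2p$. Infinitely many primes of $F$ of degree one are inert in $F'k$. They lie above $S$ and do not split in $F'$. This proves the first claim.

Let $y\in\calO_F$ be prime to $m$. By the first claim, some power $(y)^n$ with $p\nmid n$ lies in the ray class of an ideal supported above $S$. So $y^n$ is congruent to an $S$-unit modulo $m$.
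\end{proof}

\subsection{Proof of Theorem \ref{thm:coeffs}}

Let $P$ be the ideal lattice corresponding to $Q$. We apply Proposition \ref{prop:rep} to the map
\[
f\mapsto\Phi_P(f^{\sym})=(f,\Theta_P^{\sym})^{\reg},
\]
and we call the resulting dual series $A_P$. By Lemma \ref{lem:duality}, the series $\Sigma(A_P)$ is, up to its constant term, the holomorphic part of a preimage of $\theta_Q$. Its coefficients are values $\Phi_P(f)$ with symmetric $f\in M_P$. By Proposition \ref{prop:int} they lie in $\calU$. This proves (i).

We prove (ii) in four steps.

\medskip\noindent\emph{Step 1: reduction to the principal form.}
Let $C\in G$ be the class of $Q$. Since $C^2$ has odd order, $1+C^2$ divides $2$ in $\Z[G]$. So $C+C^{-1}$ is a unit of $\Lambda$. The elements $u_\ell$ with $\ell$ split span $\Lambda$, and $T_\ell$ acts on the theta functions through $u_\ell$. Hence an $R$-linear combination $T$ of these operators takes $\theta_Q$ to $\theta$. It commutes with $\xi$, and the nonconstant coefficients of $T\theta'_Q$ lie in the span of those of $\theta_Q'$. We may thus assume that $\theta_Q=\theta$.

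\medskip\noindent\emph{Step 2: a functional modulo $p$.}
Let $\theta'$ be any preimage of $\theta$, and let $\calN$ be the $R$-span of the nonconstant coefficients of its holomorphic part $\theta'^+$. Put $A=\Sigma(A_\calO)$ and $Z=\sum_{n>0}Z(n)q^n$. We claim that the two series
\begin{equation}\label{eq:two}
A-\theta'^+\qquad\text{and}\qquad\dv A-\kappa Z
\end{equation}
lie in $M_1^!(\Gamma_0(\abs D),\chi)$, up to their constant terms. For the second one, we regard $\Div$ as a submodule of $\R$ through an arbitrary embedding.

The claim is clear for the first series. For the second, distribute each $Z(n)$ equally among the $\mu$ with $Q(\mu)\equiv-n/\abs D$. This gives a dual series $Z_\calO$ with $\Sigma(Z_\calO)=Z$. By Theorem \ref{thm:fact}, the series $\dv A_\calO-\kappa Z_\calO$ pairs to zero with $M_\calO$, and Lemma \ref{lem:duality} applies.

By Lemma \ref{lem:basis}, the coefficients of each series in \eqref{eq:two} span a finitely generated module. The $Z(n)$ span $\Div$, and the unit group of $F$ is finitely generated. So the quotient of $\calU$ by the span of the nonconstant coefficients of $A$ is finitely generated, and hence so is $\calU/(\calU\cap\calN)$.

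Suppose that $\calU\not\subset\calN$. Then for some prime $p$ that is not invertible in $R$, there is a homomorphism
\[
\omega\colon\calU+\calN\to\F_p,\qquad\omega(\calN)=0,\quad\omega(\calU)\ne0 .
\]

\medskip\noindent\emph{Step 3: the auxiliary prime.}
Let $V$ be the kernel of $\dv\colon\calU/p\,\calU\to\Div/p\Div$. It is a finite subgroup of $F^\times/F^{\times p}$. As $[H(\mu_p):F]$ is prime to $p$, it embeds into $H(\mu_p)^\times/H(\mu_p)^{\times p}$. By Kummer theory and Chebotarev's theorem, there are infinitely many primes $r$ with the following properties: $r$ splits completely in $H(\mu_p)$, and for some prime $\frakr\mid r$ of $H$, a $p$-th power residue symbol $\nu\colon\calO_{H,\frakr}^\times\to\F_p$ agrees with $\omega$ on $V$. Fix such an $r$. Then
\begin{equation}\label{eq:split}
\omega=\nu+\delta\circ\dv\quad\text{on }\calU
\end{equation}
for some homomorphism $\delta\colon\Div\to\F_p$.

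The extension $H_r/H$ has degree $r-1$ and is totally ramified at $\frakr$. So the norm of a local unit is congruent to $1$ modulo $\frakr$, and the norm of a uniformizer is a uniformizer. We extend $\nu$ to $H_\frakr^\times$ by letting it vanish on one such uniformizer. Then $\nu$ vanishes on all norms from $H_r$. The rule $\log\abs x\mapsto\frac12\nu(x\bar x)$ defines a homomorphism $\calL(H)\to\F_p$ that extends $\nu$ on $\calU$. We denote it by $\nu$ as well. It kills the series $A_r$ of Proposition \ref{prop:norm}.

The difference $A^{[r]}-A_r$ is weakly holomorphic, since both terms are holomorphic parts of preimages of $\theta^{[r]}$. We apply Lemma \ref{lem:basis} to it and to the images of the series \eqref{eq:two} under $g\mapsto g^{[r]}$. This shows that
\[
\nu(A^{[r]}),\qquad\omega(A^{[r]}),\qquad\delta(\dv A^{[r]})-\kappa\,\delta(Z^{[r]})
\]
are all modular of level $\abs Dr^2$. By \eqref{eq:split}, so is $\delta(Z^{[r]})$.

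\medskip\noindent\emph{Step 4: reciprocity.}
Let $\psi$ be the character provided by Proposition \ref{prop:galois}. Let $x\in\calO_{F,S}^\times$ be a $p$-th power modulo $r$. Then $x$ is a local $p$-th power at every prime of $H$ above $r$. By Artin reciprocity,
\[
0=\sum_\frakP\ord_\frakP(x)\,\psi(\Fr_\frakP)=[H:F]\,\delta(\dv x).
\]
Also $\nu(x)=0$, and so $\omega(\log\abs x)=0$ by \eqref{eq:split}.

Thus $\omega$ vanishes on the kernel of $\calO_{F,S}^\times\to(\calO_F/r)^\times\otimes\F_p$. The same holds for a second auxiliary prime $r'$. By Lemma \ref{lem:cheb} with $m=rr'$, the two kernels generate $\calO_{F,S}^\times$. Hence $\omega(\calU)=0$, which is a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:values} and Corollary \ref{cor:class}}

The values $\Phi_\calO(f)$ with symmetric $f\in M_\calO$ form an $R$-module, which is contained in $\calU$ by Proposition \ref{prop:int}. It contains the nonconstant coefficients of the preimage of $\theta$ constructed above. By Theorem \ref{thm:coeffs}(ii), it therefore contains $\calU$. This proves Theorem \ref{thm:values}.

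By Lemma \ref{lem:cheb} with $m=1$, we have $\Cl(F)\otimes R=\Div/\dv(\calU)$. Corollary \ref{cor:class} now follows from Theorems \ref{thm:values} and \ref{thm:fact}. \qed

\end{document}
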